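\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\minipar}[1]{\smallskip\textbf{#1}}

\begin{document}

\title{Flip distance up to isomorphism is fixed-parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show how to decide in $2^{O(k)}n^3$ time whether two triangulations (maximal planar graphs) on $n$ vertices can be made isomorphic by at most $k$ combinatorial edge flips. No correspondence between their vertices is given, whereas earlier fixed-parameter algorithms for flip distance depend on one. We also show that tractability requires neither planarity nor low dimension. For two triangulated closed $d$-manifolds with at most $N$ facets, one can decide in $g(k,d)\cdot N^{O(1)}$ time whether at most $k$ bistellar flips (Pachner moves) make them isomorphic. In particular, edge flip distance on surfaces is fixed-parameter tractable, with a time bound that does not depend on the genus.
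\end{abstract}

\section{Introduction}

A \emph{flip} in a triangulation removes an edge and inserts the other diagonal of the resulting quadrilateral, provided that this diagonal is not already an edge. By a theorem of Wagner~\cite{wagner}, flips connect any two maximal planar graphs on $n$ vertices. Their \emph{flip distance} is the least number of flips that turn the first into a graph isomorphic to the second. The largest flip distance is at least $7n/3-34$~\cite{frati} and, for $n\ge6$, at most $5n-23$~\cite{chktw}. See~\cite{bv} for the history of such bounds.

Cardinal, Hoffmann, Kusters, T\'oth, and Wettstein~\cite{chktw} end their paper by asking for the complexity of deciding whether two given triangulations have flip distance at most $k$. The geometric version of this problem, in which both triangulations use one point set, is well understood. It is NP-complete~\cite{lp,pilz}, even for points in convex position~\cite{dorfer}. It is also \emph{fixed-parameter tractable}, that is, solvable in time $g(k)\cdot n^{O(1)}$. This was shown by Cleary and St.~John~\cite{cs} for convex position and by Kanj, Sedgwick, and Xia~\cite{ksx} in general. The factor $g(k)$ has since been reduced to $32^k$~\cite{flmw} and $16^k$~\cite{adk}.

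The geometric algorithms start from an edge that belongs to only one of the two triangulations. In the combinatorial problem this notion has no meaning until a bijection between the vertex sets has been chosen. There need not be any local difference either. Think of a long, rotationally symmetric tube with two asymmetric caps, and of a copy in which one cap is rotated. The tube can be twisted anywhere along its length. A second difficulty is that combinatorial flips interact at a distance, because an edge in one place can forbid a flip in another.

To our knowledge, the best bound so far was the $n^{O(k)}$ time of exhaustive search. The closest result without a given bijection is by Marx and Schlotter~\cite{ms}. They decide in fixed-parameter time whether deleting $k$ vertices from a planar graph yields a given $3$-connected planar graph. There, the unchanged part is a single rigid graph. Flips can cut the unchanged part into several large pieces that move relative to each other.

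\minipar{Our results.} In Section~\ref{sec:sphere} we settle the parameterized version of the question of Cardinal et al. As in the geometric setting, the dependence on $k$ is single-exponential.

\begin{restatable}{theorem}{thmsphere}\label{thm:sphere}
Given two maximal planar graphs on $n\ge4$ vertices and an integer $k$, one can decide in $2^{O(k)}n^3$ time whether their flip distance is at most $k$. If it is, a sequence of at most $k$ flips can be found within the same time.
\end{restatable}

\begin{corollary}
The flip distance between two maximal planar graphs on $n$ vertices can be computed in polynomial time whenever it is $O(\log n)$.
\end{corollary}

Edge flips are a special case of \emph{bistellar flips}, which connect any two triangulations of a closed piecewise linear manifold~\cite{pachner}. Our main result, proved in Section~\ref{sec:general}, covers these flips in every dimension and on every closed connected manifold.

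\begin{restatable}{theorem}{thmgeneral}\label{thm:general}
Let $X$ and $Y$ be simplicial triangulations of closed connected $d$-manifolds, $d\ge2$, with at most $N$ facets each. Given an integer $k$ and a set of allowed types of bistellar flips, one can decide in $g(k,d)\cdot N^{O(1)}$ time whether at most $k$ allowed flips turn $X$ into a complex isomorphic to $Y$, and find such flips if they exist. The function $g$ is computable and the exponent is an absolute constant.
\end{restatable}

\begin{corollary}
Edge flip distance between unlabelled simplicial triangulations of a closed connected surface is fixed-parameter tractable in the number of flips, even if the surface is part of the input.
\end{corollary}

Both algorithms are deterministic. Some dependence on $d$ is to be expected, since for unbounded $d$ the case $k=0$ is already as hard as graph isomorphism~\cite{ks}. We do not address NP-hardness for unbounded $k$.

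Both proofs solve the problem on larger and larger regions of $X$, within a framework set up in Section~\ref{sec:tilings}. A region whose boundary has size $s$ could, a priori, be placed in $Y$ in $N^{\Theta(s)}$ ways. The main new ingredients are Lemmata~\ref{lem:planarinterface} and~\ref{lem:interface}: once one piece of the boundary is placed, the number of ways to place the rest is independent of $N$.

Several tools come from earlier work. Growing an isomorphism from one initial choice goes back to Weinberg~\cite{weinberg}. The planar algorithm uses Baker's layering~\cite{baker} in the contraction form of Klein~\cite{klein}, and it counts states by planarity in the spirit of Dorn~\cite{dorn}. The general algorithm uses a variant of the decomposition into unbreakable parts by Cygan et al.~\cite{bisection}. The treatment of a highly connected part is related to that of Unique Label Cover by Chitnis et al.~\cite{chitnis}.

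\section{Notation}\label{sec:notation}

By a \emph{manifold} we mean a finite simplicial complex homeomorphic to a closed connected manifold of dimension $d\ge2$. We identify a manifold $X$ with its set of \emph{facets}, the faces with $d+1$ vertices. Faces with $d$ vertices are \emph{ridges}. The \emph{dual graph} $X^*$ joins facets that share a ridge, and we identify its edges with the ridges. A set $R\subseteq X$ is \emph{connected} if it induces a connected subgraph of $X^*$, and $\delta(R)$ is the set of ridges between $R$ and $X\setminus R$. We use two standard facts.
\begin{enumerate}[label={(M\arabic*)},leftmargin=3.5em]
\item Every ridge lies in exactly two facets. Hence $X^*$ is $(d+1)$-regular.
\item\label{m:conn} For every face, including the empty one, the facets containing it form a connected set.
\end{enumerate}
The facets around a face with $d-1$ vertices therefore form a cycle. Any two neighbors of a facet $F$ lie on such a cycle through $F$, so $X\setminus\{F\}$ is connected.

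A maximal planar graph on $n\ge4$ vertices determines a manifold with $2n-4$ facets. Two such graphs are isomorphic if and only if their manifolds are.

\minipar{Flips.} Let $Q$ be a family of $(d+1)$-sets in which no $d$-set is contained in more than two members. Ridges and connectivity of $Q$ are defined as above. A \emph{boundary ridge} lies in exactly one member.

Let $A$ and $B$ be disjoint nonempty sets with $|A|+|B|=d+2$. The \emph{flip} $(A,B)$ removes the sets $(A\cup B)\setminus\{b\}$, for $b\in B$, and adds the sets $(A\cup B)\setminus\{a\}$, for $a\in A$. It is \emph{legal} in $Q$ if the members containing $A$ are exactly those to be removed and no member contains $B$. If $|B|=1$, then $B$ consists of a new vertex that has not been used before. The \emph{type} of the flip is $|A|$. Edge flips are the case $d=|A|=2$. From now on, all flips are of allowed types.

The removed sets are pairwise adjacent, and so are the added sets. Both groups have the same boundary ridges. Thus a legal flip preserves the connectivity and the boundary ridges of $Q$. It also turns a manifold into a manifold.

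\minipar{Charts.} A \emph{chart} on a $(d+1)$-set is a bijection onto a facet of $Y$. Charts on two sets that contain a ridge $\rho$ \emph{match} across $\rho$ if they agree on $\rho$ and have different images. Each chart on one set matches exactly one chart on the other. So a chart can be \emph{transported} along any walk in a dual graph. Trying all charts on one facet gives a test for isomorphism with $Y$, which for fixed $d$ takes $O(N^2)$ time.

\minipar{Conventions.} We assume $k\ge1$ and put $h=(2d+1)k$. A quantity is \emph{bounded} if it is at most a computable function of $k$ and $d$. A flip changes the number of facets by at most $d$, so we reject unless $\bigl||X|-|Y|\bigr|\le h$. Instances with $|Y|\le2h$ are solved by exhaustive search. Hence we assume $|Y|>2h$.

\section{Tilings}\label{sec:tilings}

In this section we describe a flip sequence, together with the final isomorphism, by local data. We then show when a part of such a description can be exchanged for another.

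\minipar{Tiles.} An \emph{active tile} of \emph{weight} $j\in\{1,\dots,k\}$ is a pair $(Q,Q')$, where $Q$ is a connected set of at most $(d+1)j$ facets of $X$, and $Q'$ arises from $Q$ by $j$ flips. These flips must be legal in the family to which they are applied; the rest of $X$ is ignored. The weight is part of the data. New vertices are private to the tile, and their names are immaterial. The family $Q'$ is connected, has the same boundary ridges as $Q$, and has at most $(2d+1)j$ members. An \emph{idle tile} has weight zero and $Q=Q'=\{F\}$ for a facet $F$ of $X$. In both cases the tile \emph{covers} $Q$.

A \emph{placement} of a tile assigns charts to the members of $Q'$ that match across every ridge shared by two members. It is determined by any one of its charts. The \emph{image} of a placed tile is the set of facets of $Y$ that are images of these charts. For $x\in X$ and $y\in Y$, a bounded number of placed tiles cover $x$ and have $y$ in their image.

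Some vertices of $X$ may be declared \emph{frozen}. We then admit only those active tiles that contain no frozen vertex. This option is used in Section~\ref{sec:sphere} only.

\minipar{Tilings and solutions.} The \emph{rim} of $R\subseteq X$ consists of all facets, inside or outside $R$, that contain a ridge of $\delta(R)$. Let $\overline R$ be the union of $R$ and its rim. A \emph{tiling of $R$} is a set of placed tiles with the following properties.
\begin{enumerate}[label={(T\arabic*)},leftmargin=3.5em]
\item The tiles cover disjoint sets. Each of these sets meets $\overline R$, and their union contains $\overline R$.
\item The total weight is at most $k$.
\item\label{t:match} Suppose that the two facets at a ridge $\rho$ are covered by different tiles $(Q_1,Q_1')$ and $(Q_2,Q_2')$, and that at least one of them lies in $R$. Then the charts on the members of $Q_1'$ and $Q_2'$ containing $\rho$ match across $\rho$.
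\end{enumerate}
A facet is called active or idle according to its tile. There are at most $h$ active facets, and the images of the active tiles contain at most $h$ facets in total.

A tiling of $X$ is a \emph{solution} if there are flip sequences for its active tiles that can be interleaved into a sequence of legal flips starting from $X$. Here the sequence for a tile $(Q,Q')$ of weight $j$ has $j$ flips and leads from $Q$ to $Q'$.

\begin{lemma}\label{lem:solution}
The flip sequence of a solution leads to a manifold $X'$ on which the charts define an isomorphism to $Y$. Conversely, if at most $k$ flips that involve no frozen vertex turn $X$ into a manifold isomorphic to $Y$, then there is a solution.
\end{lemma}
\begin{proof}
The manifold $X'$ is the disjoint union of the families $Q'$. The charts match across all of its ridges, so they define a covering map from $(X')^*$ onto $Y^*$. Hence $|X'|$ is a multiple of $|Y|$. The two numbers differ by at most $2h<|Y|$, so the map is a bijection. By \ref{m:conn} for $X'$, the charts combine into one map on vertices. By \ref{m:conn} for $Y$, their inverses combine into the inverse map.

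For the converse, follow the flip sequence while maintaining a partition of the current facets into classes, starting with singletons. Before each flip, merge the classes of the facets that it removes. Put the added facets into the merged class. Each class $Q'$ descends from a set $Q$ of original facets.

By induction, $Q$ and $Q'$ are connected and have the same boundary ridges. Indeed, any two classes that are merged share a boundary ridge, so their original sets are adjacent. If a class has received $j\ge1$ flips, then each facet of $Q$ was removed by one of them. Thus $|Q|\le(d+1)j$ and $Q$ has no frozen vertex. The flips are legal in the class because they are legal in the manifold. So the final classes are tiles, and the isomorphism to $Y$ places them.
\end{proof}

\minipar{Interfaces and profiles.} The \emph{interface} of a tiling of $R$ is the set of its placed tiles that cover a rim facet. Its other tiles are \emph{inner} tiles. Being connected, they cover only facets of $R$ whose neighbors all lie in $R$.

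For a solution $S$, let $S|R$ be the tiling of $R$ formed by the tiles that meet $\overline R$. Suppose that a tiling $S'$ of $R$ has the same interface as $S|R$. Then $S[S']$ denotes the result of replacing the inner tiles of $S|R$ in $S$ by those of $S'$.

The interface does not tell us whether the flips remain legal after this replacement, so we record more. For a tiling of $R$, let $W$ be the set of vertices of $X$ in active inner tiles. Let $V_0$ consist of the non-frozen vertices of the ridges in $\delta(R)$ and the vertices of $X$ in active interface tiles. The \emph{profile} of the tiling is the induced subcomplex $X[W\cup V_0]$ together with the active inner tiles, without placements. Profiles are considered up to renaming the vertices outside $V_0$.

\begin{lemma}\label{lem:exchange}
Let $S$ be a solution, and let $S'$ be a tiling of $R$ with the same interface and profile as $S|R$. Then $S[S']$ is a solution.
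\end{lemma}
\begin{proof}
The old and new inner tiles cover the same facets and have the same total weight. Condition \ref{t:match} is inherited from $S'$ at ridges of facets in $R$, and from $S$ at all other ridges. Hence $S[S']$ is a tiling of $X$.

Let $\psi\colon W\cup V_0\to W'\cup V_0$ identify the two profiles. Let $O$ be the set of vertices of $X$ in those active tiles of $S$ that are not inner. By \ref{m:conn}, a vertex that lies in facets both inside and outside $R$ lies in a ridge of $\delta(R)$. Consequently, the vertices of $O\setminus V_0$ lie in no facet of $R$, while those of $(W\cup W')\setminus V_0$ lie only in facets of $R$. So no face contains vertices of both kinds. Extended by the identity, $\psi$ is therefore an isomorphism from $X[O\cup V_0\cup W]$ to $X[O\cup V_0\cup W']$. It maps the active tiles of $S$ to those of $S[S']$.

Whether a flip $(A,B)$ is legal depends only on the current facets of the active tiles and on whether $A$ or $B$ lies in an idle facet. By \ref{m:conn}, a face of $X$ lies in an idle facet if and only if it lies in no active facet, or it lies in a ridge that belongs to exactly one active facet. This condition is invariant under $\psi$. Hence $\psi$ carries the flip sequence of $S$ to a legal sequence for $S[S']$.
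\end{proof}

\minipar{Tables.} A \emph{table} for $R$ is a set of tilings of $R$ with the following property. For every solution $S$, some entry $S'$ has the same interface as $S|R$ and makes $S[S']$ a solution. By Lemma~\ref{lem:exchange}, it suffices to keep one entry for each pair of interface and profile.

\begin{observation}\label{obs:children}
Suppose that we have tables for disjoint sets $P_1,\dots,P_r\subseteq R$. Every solution can be turned into a solution $S$ such that each $S|P_i$ is in the table for $P_i$, by changing only tiles that are inner for $R$.
\end{observation}
\begin{proof}
Treat the sets one after another. A tile that is inner for $P_i$ meets neither the rim of $R$ nor $\overline{P_j}$ for $j\ne i$.
\end{proof}

Both algorithms compute a table for $X\setminus\{F_0\}$, where $F_0$ is a single facet. Its entries are tilings of $X$, and one of them is a solution if any solution exists. In the \emph{final test} we go through the entries. For each, we generate all manifolds that can be reached by at most $k$ flips without removing an idle facet, and test them for isomorphism with $Y$. By Lemma~\ref{lem:solution}, this succeeds whenever there is a solution.

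\section{Flip Distance on the Sphere}\label{sec:sphere}

In this section $X$ and $Y$ are maximal planar graphs on $n$ vertices, and only edge flips are allowed. We begin with a counting argument of Sleator, Tarjan, and Thurston.

\begin{lemma}[Sleator et al.~\cite{stt}]\label{lem:stt}
Let $Q$ be a set of $m$ facets of $X$, with its vertices ordered. Every family that arises from $Q$ by $j$ flips can be described by a string of $m+2j$ symbols from an alphabet of size four.
\end{lemma}
\begin{proof}
Regard the triangles as glued along their sides, and regard every created edge as a new object. Give each of the $m+2j$ triangles that ever exist a symbol. It names the side at which the triangle is flipped, or says that the triangle survives.

Now replay the flips. If two current triangles both name the side along which they are glued, then their flip belongs to the sequence. While flips remain, the earliest remaining one provides such a pair. So we may always flip the first such pair in a fixed order, and read the symbols of the two new triangles from the string.
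\end{proof}

In a cubic graph, each node lies in $2^{O(m)}$ connected sets of size $m$. Hence $2^{O(j)}$ tiles of weight $j$ cover a given facet, and breadth-first search lists them in $2^{O(j)}$ time. Each has $O(n)$ placements. Lemma~\ref{lem:stt} also shows that the final test takes $2^{O(k)}n^2$ time per entry, and that instances with $|Y|\le2h$ take $2^{O(k)}$ time.

\minipar{Frozen levels.} Let $L_i$ be the set of vertices at distance $i$ from a fixed root vertex of $X$. We choose a residue modulo $4k+1$ and freeze all levels $L_i$ whose index has this residue. A sequence of $k$ flips involves at most $4k$ vertices, so for some residue it involves no frozen vertex. We try all residues.

\begin{lemma}\label{lem:tree}
One can compute in $O(n)$ time a spanning tree of $X$ such that every fundamental cycle has at most $8k+4$ non-frozen vertices.
\end{lemma}
\begin{proof}
Let $K$ be a component of the graph induced by the levels above $i$. We first show that the neighbors of $K$ in $L_i$ lie in one component of $X[L_i]$. This is clear for $i=0$. Otherwise, the levels up to $i$ induce a connected plane graph, and $K$ lies in one of its faces. The boundary of this face is connected. Consider a boundary edge and its incident triangle within the face. The third vertex of this triangle has level $i+1$, as otherwise the triangle would be the whole face. So all boundary vertices have level $i$, which proves the claim.

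Take a spanning tree of every component of every frozen level, and join one of its vertices to the preceding level. Join every non-frozen vertex to the preceding level as well. The root is not joined to anything. The result is a spanning tree. On a path to the root the levels never increase, and every non-frozen level occurs at most once.

Let $xy$ be a non-tree edge, and let $L_i$ be the last frozen level strictly below both $x$ and $y$. By the claim, the paths from $x$ and $y$ to the root enter $L_i$ in the same component, within which the tree connects them. Thus the non-frozen vertices of the fundamental cycle have levels from $i+1$ to $i+4k+2$, with at most two per level. If there is no such $L_i$, the same count applies to the levels from $0$ to $4k+1$.
\end{proof}

In the next two lemmata, $C$ is such a fundamental cycle and $R$ is the set of facets on one side of it. The cycle may be long, but its frozen vertices leave no freedom.

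\begin{lemma}\label{lem:planarinterface}
Every placed tile occurs in at most $2^{O(k)}$ interfaces of tilings of $R$.
\end{lemma}
\begin{proof}
First choose the interface tiles without their placements. Only $O(k)$ rim facets are free of frozen vertices, and every active interface tile covers one of them. There are $2^{O(k)}$ ways to distribute a total weight of at most $k$ over these facets, and $2^{O(k)}$ ways to choose tiles of these weights. All other interface tiles are idle.

By \ref{t:match}, the placements on the two sides of an edge of $C$ determine each other. It remains to pass from one edge of $C$ to the next. Let $v$ be their common vertex, and let $F_1,\dots,F_s$ be the facets of $R$ at $v$, in order. If one tile covers them all, there is nothing to do. Otherwise, let $va$ and $vb$ be the first and last edge at which the tile changes. These edges are determined by the tiles of $F_1$ and $F_s$. So is the number $\theta$ of facets between them.

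These $\theta$ facets split into maximal runs covered by a single tile $(Q,Q')$. Each run is a fan at $v$ between two boundary edges of $Q$. A flip preserves the two end edges of every such fan. It changes the length of at most one fan at each of its four vertices, by one. Hence $Q'$ has a fan at $v$ between the same two edges. Let $\theta+\varepsilon_v$ be the total length of these fans in the families $Q'$, and put $\varepsilon_v=0$ if the tile does not change at $v$. Then
\[
\sum_{v\in C}|\varepsilon_v|\le4k,\qquad\text{and}\qquad\varepsilon_v=0\ \text{ if $v$ is frozen.}
\]
Matching charts on consecutive triangles at $v$ advance around the image of $v$ by one facet, always in the same direction. So the placement of the tile of $F_1$ and the number $\varepsilon_v$ determine the placement of the tile of $F_s$. By Lemma~\ref{lem:tree} there are $2^{O(k)}$ choices for the integer vector $(\varepsilon_v)$.
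\end{proof}

\begin{lemma}\label{lem:code}
For every tiling of $R$ one can compute, in $k^{O(1)}n$ time, a code of $O(k)$ bits such that tilings with the same interface and the same code have the same profile.
\end{lemma}
\begin{proof}
Let $K$ be the plane graph formed by $C$ and the edges of the facets covered by active interface tiles. It is connected and contains $V_0$. Add the vertices and edges of $X[W\cup V_0]$. Frozen vertices have degree two in the resulting graph. Suppress them, except for one fixed vertex of $C$, and add auxiliary edges between components until the graph is connected. This gives a plane multigraph with $O(k)$ edges. Root it at a fixed directed edge of $C$.

A connected rooted plane multigraph is described by $O(1)$ bits per edge, obtained from a walk around a spanning tree~\cite{turan}. With $O(1)$ further bits for each vertex and each side of an edge, mark the graph $K$, the faces of $X[W\cup V_0]$, the facets covered by active inner tiles, and the edges interior to these tiles. This describes the set $Q$ of every active inner tile. Append the weights in unary and the strings of Lemma~\ref{lem:stt}, ordering vertices and tiles by the walk.

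Equal codes give an isomorphism between the marked graphs that preserves the tiles. On the connected graph $K$, after suppression, it preserves the root and the cyclic order at every vertex. Hence it fixes $V_0$ pointwise.
\end{proof}

\thmsphere*
\begin{proof}
Fix a residue and the tree of Lemma~\ref{lem:tree}. The non-tree edges form a spanning tree of $X^*$, which we root at a leaf $F_0$. For $F\ne F_0$, let $R_F$ consist of $F$ and its descendants. Then $\delta(R_F)$ is a fundamental cycle. The facet $F$ lies in the rim of $R_F$, and in the rim of $R_G$ for each of its at most two children $G$.

We compute tables for the sets $R_F$ from the leaves up, keeping one entry for each pair of interface and code. By Lemmata~\ref{lem:planarinterface} and~\ref{lem:code}, each placed tile occurs in the interface of at most $2^{O(k)}$ entries of a table.

To process $F$, choose a placed tile that covers $F$, in one of $2^{O(k)}n$ ways. Choose tiles for the neighbors of $F$, whose placements are then forced. For each child, choose a table entry that contains the placed tile of $F$. Keep the union of all chosen tiles if it is a tiling of $R_F$ with a new pair of interface and code. By Observation~\ref{obs:children} and Lemma~\ref{lem:exchange}, the result is a table for $R_F$.

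There are $O(n)$ facets and $2^{O(k)}n$ choices for each. A choice can be checked, and compared with the stored entries that have the same placed tile at $F$, in $2^{O(k)}n$ time. The last table is for $X\setminus\{F_0\}$ and has $2^{O(k)}n$ entries. Including the final test and all residues, the time is $2^{O(k)}n^3$.
\end{proof}

\section{Flip Distance on Arbitrary Manifolds}\label{sec:general}

Without planarity we have no analogue of Lemma~\ref{lem:tree}. Also, the boundary of a region may consist of many pieces that are far apart, so we cannot walk along it. In this section no vertex is frozen. Put
\[
c=2(d+1)h\qquad\text{and}\qquad q=c^2+c .
\]
A \emph{region} is a set $R$ such that $R$ and $X\setminus R$ are nonempty and connected, and $|\delta(R)|\le c$. For example, $X\setminus\{F_0\}$ is a region for every facet $F_0$.

\thmgeneral*

\minipar{Proof outline.} First, we split every region into smaller regions such that no small cut separates a large connected group of them from the outside. Second, we show that a region has few relevant interfaces. Third, we combine tables. A majority vote along disjoint paths predicts the charts on all but a bounded number of the smaller regions, and we show that only a bounded number of corrections have to be tried.

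\subsection{First Step: Split a Region}

Let $R$ be a region. Choose a \emph{pivot} $x_0\in R$ that has a neighbor outside $R$, and put $R'=R\setminus\{x_0\}$. Then $X\setminus R'$ is connected.

We use the enumeration of important cuts (\cite{marx}; see \cite[Section~8.2]{book}) in the following form. For each $x\in R'$, there are at most $4^c$ inclusion-maximal connected sets $Z$ with $x\in Z\subseteq R'$ and $|\delta(Z)|\le c$, and they can be listed in $2^{O(c)}N^{O(1)}$ time. Indeed, each such $\delta(Z)$ is an important cut between $x$ and $X\setminus R'$.

\begin{lemma}\label{lem:split}
In $2^{O(c)}N^{O(1)}$ time one can partition $R'$ into regions, called \emph{parts}, such that every connected set $Z\subseteq R'$ with $|\delta(Z)|\le c$ meets at most $q$ parts.
\end{lemma}
\begin{proof}
We maintain a partition of $R'$ into connected sets $P$ with $|\delta(P)|\le c$, starting with singletons. Each of the following two operations reduces the number of sets. When neither applies, we are done.

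Suppose that $X\setminus P$ is disconnected. One of its components contains $X\setminus R'$. The others are unions of sets of the partition, and we add them to $P$. The set $P$ stays connected and $\delta(P)$ shrinks.

Suppose that a connected set $Z\subseteq R'$ with $|\delta(Z)|\le c$ meets more than $q$ sets. We may take $Z$ maximal, so the enumeration above finds it. At most $c$ sets meet $Z$ without being contained in it, because each contains both ends of an edge of $\delta(Z)$. Treat these sets $P$ in turn. Counting edges gives
\[
|\delta(P\setminus Z)|+|\delta(Z\setminus P)|\le|\delta(P)|+|\delta(Z)| .
\]
So we can replace $P$ by $P\setminus Z$, or $Z$ by $Z\setminus P$, without enlarging the respective cut. Afterwards, let $Z$ replace the sets contained in it. Finally, split $Z$ and the treated sets into their components. Each has at most $c$ components, and each component has a cut of size at most $c$. We have replaced more than $q$ sets by at most $c+c^2=q$ sets.
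\end{proof}

\subsection{Second Step: Locate the Interface}

Let $S$ be a solution. By Lemma~\ref{lem:solution}, the images of its tiles partition $Y$. Contracting the covered sets in $X^*$ and contracting the images in $Y^*$ give the same graph. In both cases its edges are the boundary ridges of the tiles. We call it the \emph{tile graph}. It forces distances in $X^*$ and $Y^*$ to be almost equal, even after some tiles have been deleted.

\begin{lemma}\label{lem:interface}
Let $R$ be a region and let $t_0$ be a placed tile that covers a rim facet of $R$. One can compute a list of bounded length that contains the interface of $S|R$ for every solution $S$ with $t_0\in S$. The time needed is a bounded multiple of $N^{O(1)}$.
\end{lemma}
\begin{proof}
Fix such a solution, with interface $I$. Suppose that we know a proper subset $J\subset I$ with $t_0\in J$. We compute a bounded number of candidates, one of which lies in $I\setminus J$. As $|I|\le2c$, branching over the candidates proves the lemma. It suffices to compute a bounded number of facets of $Y$, one of which is in the image of a tile of $I\setminus J$.

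Call a facet of $X$ \emph{known} if it is covered by $J$, and a facet of $Y$ \emph{known} if it is in the image of a tile of $J$. Let $H$ and $H'$ be obtained from $X^*$ and $Y^*$ by deleting the known facets. We distinguish two cases.

\minipar{Case 1:} Some unknown rim facet has a known neighbor. Its tile is then adjacent to $J$ in the tile graph. So the image of this tile contains a neighbor of a known facet of $Y$, and the number of such neighbors is bounded.

\minipar{Case 2:} No unknown rim facet has a known neighbor. Then each edge of $\delta(R)$ has two known ends or none. Both kinds occur, since $t_0\in J\ne I$. In particular, both $R$ and $X\setminus R$ contain known facets.

Start from an edge of $\delta(R)$ with unknown ends. Walk inside the connected set $R$ towards a known facet, and stop just before the first one. Do the same inside $X\setminus R$. We obtain facets $a\in R$ and $b\notin R$ that lie in the same component of $H$ and have known neighbors. The images of their tiles contain facets $a'$ and $b'$ that have known neighbors in $Y^*$. These lie in the same component of $H'$.

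Let $\gamma$ be any shortest path from $a'$ to $b'$ in $H'$. The tiles whose images meet $\gamma$ cover a connected subset of $H$ that contains $a$ and $b$. This subset contains a rim facet $x$. The tile of $x$ belongs to $I\setminus J$, and its image contains a facet $y$ of $\gamma$.

Let $\ell$ be the distance between the tiles of $a$ and $x$ in the tile graph with $J$ deleted. A shortest path there lifts to a path in $H$, and to one in $H'$, with at most $h$ additional edges inside active tiles. Hence both $\operatorname{dist}_H(a,x)$ and $\operatorname{dist}_{H'}(a',y)$ lie between $\ell$ and $\ell+h$, and so
\[
\bigl|\operatorname{dist}_{H'}(a',y)-\operatorname{dist}_H(a,x)\bigr|\le h .
\]
Since $\gamma$ is a shortest path, $\operatorname{dist}_{H'}(a',y)$ is the position of $y$ on $\gamma$. The number of choices for $(a,x,a',b')$ is bounded. For each we compute $\gamma$ and $\operatorname{dist}_H(a,x)$ by breadth-first search, which leaves at most $2h+1$ choices for $y$.
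\end{proof}

Call an interface \emph{plausible} if it appears in the list of each of its members. Interfaces of solutions are plausible. A table is \emph{reduced} if all of its interfaces are plausible and no two entries agree in both interface and profile.

For a region, the number of profiles per interface is bounded. So every placed tile occurs in the interface of a bounded number of entries of a reduced table. This bound depends on $k$ and $d$ only; it does not grow when tables are combined.

\subsection{Third Step: Combine Tables}

Suppose that we have reduced tables for the parts of $R$. Fix a plausible interface $I$ for $R$. The \emph{part graph} joins two parts if they contain adjacent facets. Its maximum degree is at most $c$. It has at most $d+1$ components, since every component of $R'$ contains a neighbor of $x_0$.

\minipar{Predicted charts.} We define a partial assignment $\varphi$ of charts to the facets of $R'$. It is undefined on components of the part graph with at most $q$ parts. For any other part $P$, choose a connected union $U_P$ of $q+1$ parts that includes $P$.

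There are $c+1$ edge-disjoint paths in $X^*$ from $U_P$ to $X\setminus R'$. Otherwise, Menger's Theorem would give a connected set $Z$ with $U_P\subseteq Z\subseteq R'$ and $|\delta(Z)|\le c$, contrary to Lemma~\ref{lem:split}. Stop each path at its first facet outside $R'$. This facet lies in the rim of $R$, so it is covered by $I$.

Let $x\in P$. Each path whose last facet is idle in $I$ casts a vote. The vote is obtained by transporting the chart of that facet back along the path, and then inside $U_P$ to $x$. If a chart receives more than $c/2$ votes, let $\varphi(x)$ be this chart. Otherwise $\varphi(x)$ is undefined.

Let $S$ be a solution such that $S|R$ has interface $I$. A part is \emph{correct} if each of its facets $x$ is idle in $S$ and has the chart $\varphi(x)$. Otherwise it is \emph{wrong}.

\begin{lemma}\label{lem:vote}
At most $m=(d+1)q+h(c+1)^q$ parts are wrong.
\end{lemma}
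\begin{proof}
At most $(d+1)q$ parts lie in components with at most $q$ parts. At most $h(c+1)^q$ parts are within distance $q$ of a part that contains an active facet. Let $P$ be any other part. Then all facets of $U_P$ are idle. The active facets are incident to at most $(d+1)h=c/2$ edges of $X^*$. So at least $c/2+1$ of the paths contain only idle facets. By \ref{t:match}, all of these vote for the chart used by $S$.
\end{proof}

\minipar{Seeds and arcs.} A part is \emph{conflicting} if it contains a facet at which $\varphi$ is undefined, or a facet whose predicted chart fails to match the predicted chart of a neighbor. Every conflicting part is wrong or adjacent to a wrong part. So we discard $I$ if more than $(c+1)m$ parts are conflicting.

Wrong parts may also occur far from any conflict. For instance, a face may be removed temporarily to make a distant flip legal. The following definitions account for this.

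A face of $X$ is \emph{light} if it lies in at most $h$ facets. In particular, ridges are light. For a vertex set $V$, let $\Lambda(V)$ be the set of parts that contain a facet having a light face $\sigma\subseteq V$. Then $|\Lambda(V)|\le h\,2^{|V|}$.

Let $V_I$ be the set of vertices of the facets covered by $I$. The \emph{seeds} are the conflicting parts and the parts in $\Lambda(V_I)$. They include every part that contains a facet covered by $I$ or a neighbor of such a facet.

For a part $P$, let $V_P$ be the set of vertices of all ridges in $\delta(P_1)$, where $P_1$ ranges over the parts within distance $h$ of $P$ in the part graph. Draw an \emph{arc} from $P$ to each part in $\Lambda(V_P)$. In particular, $P$ has arcs to all of its neighbors.

The number of seeds and all out-degrees are bounded. Hence the set $\mathcal B$ of parts that can be reached from a seed along at most $m$ arcs has bounded size. It can be computed from $I$, without knowing $S$.

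\begin{lemma}\label{lem:reset}
Let $S$ be a solution such that $S|R$ has interface $I$. There are a set $\mathcal D\subseteq\mathcal B$ and a solution $\widetilde S$, which differs from $S$ only in tiles that are inner for $R$, such that $\widetilde S|P=S|P$ for all $P\in\mathcal D$ and all other parts are correct in $\widetilde S$.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the smallest set that contains all wrong seeds, and contains every wrong part that receives an arc from one of its members. By Lemma~\ref{lem:vote} we have $\mathcal D\subseteq\mathcal B$. Call the wrong parts outside $\mathcal D$ \emph{superfluous}. A superfluous part is not a seed and is not adjacent to a part in $\mathcal D$. We obtain $\widetilde S$ by making every facet $x$ of a superfluous part idle, with chart $\varphi(x)$.

\minipar{The change is well defined.} A tile that meets a superfluous part is not in $I$, so it covers a subset of $R'$. If it is active, then the parts that it meets are wrong and form a connected subgraph of the part graph. Hence they are all superfluous, and the tile is removed entirely. No such tile meets $\overline P$ for any $P\in\mathcal D$.

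\minipar{The charts match.} Let $x$ lie in a superfluous part, and let $y$ be a neighbor of $x$. Since the part of $x$ is not a seed, we have $y\in R'$. The part of $y$ is not in $\mathcal D$, so in $\widetilde S$ the facet $y$ is idle with chart $\varphi(y)$. The charts $\varphi(x)$ and $\varphi(y)$ match because the part of $x$ is not conflicting. Thus $\widetilde S$ is a tiling of $X$.

\minipar{The flips stay legal.} Omit the flips of the removed tiles from the sequence of $S$. Suppose that $(A,B)$ is the first remaining flip that is illegal, and let $(Q,Q')$ be its tile. The only facets that are present now, but were absent at this moment of the original sequence, are facets of $X$ covered by removed tiles. So some $\sigma\in\{A,B\}$ lies in a facet $F$ of a superfluous part $P'$.

The flip was legal in the original sequence, so $\sigma$ lies in no idle facet of $S$. Hence $\sigma$ is light. Moreover, every vertex $v\in\sigma$ is a vertex of $X$, so it lies in some facet $F_v\in Q$.

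First suppose that the tile is not inner for $R$. Then $F_v$ is covered by $I$ or lies outside $R$. In the latter case $v$ lies in a ridge of $\delta(R)$, by \ref{m:conn} and because $v\in F\in R$. In both cases $v\in V_I$. So $P'\in\Lambda(V_I)$ is a seed, a contradiction.

Now suppose that the tile is inner. It is active and was not removed, so all parts that it meets are in $\mathcal D$. Let $P$ be one of them. The part $P_v$ that contains $F_v$ is within distance $h$ of $P$ and differs from $P'$. By \ref{m:conn}, $v$ lies in a ridge of $\delta(P_v)$. Thus $\sigma\subseteq V_P$, and there is an arc from $P$ to $P'$. This implies $P'\in\mathcal D$, again a contradiction.
\end{proof}

\minipar{Algorithm {\sc Combine}$(R)$.} For every plausible interface $I$, do the following.
\begin{enumerate}[label={(\arabic*)},leftmargin=3.5em]
\item Compute $\varphi$. Unless $I$ is discarded, compute $\mathcal B$ and continue.
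\item For every $\mathcal D\subseteq\mathcal B$, generate all tilings of $R$ with interface $I$ that restrict to a table entry on each part in $\mathcal D$, and that are idle with charts $\varphi$ on all other parts.
\item Keep one of the generated tilings for each profile.
\end{enumerate}

\begin{lemma}\label{lem:combine}
{\sc Combine}$(R)$ returns a reduced table for $R$. For each $I$, Step~(2) has to examine only a bounded number of combinations.
\end{lemma}
\begin{proof}
Take any solution. Apply Observation~\ref{obs:children} to the parts, and then apply Lemma~\ref{lem:reset}. This changes only tiles that are inner for $R$. It yields a solution $\widetilde S$ such that $\widetilde S|R$ is generated in Step~(2). Step~(3) keeps a tiling with the same interface and profile, which may replace $\widetilde S|R$ by Lemma~\ref{lem:exchange}. So the output is a table, and it is reduced by construction.

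The number of sets $\mathcal D$ is bounded. For each, choose the table entries one part at a time. As $X^*$ is connected, some untreated part $P\in\mathcal D$ is adjacent to a facet $y$ outside all untreated parts of $\mathcal D$. The placed tile of $y$ is already determined, by $I$, by $\varphi$, or by an entry chosen earlier. It must belong to the interface of the entry for $P$. Since the table for $P$ is reduced, this leaves a bounded number of entries.
\end{proof}

\paragraph{Runtime Analysis.} Starting from $X\setminus\{F_0\}$, apply Lemma~\ref{lem:split} recursively. Distinct regions have distinct pivots, so there are fewer than $N$ regions. Run {\sc Combine} on them from the bottom up. A region with a single facet has no parts and needs no input tables.

By Lemma~\ref{lem:interface}, the number of plausible interfaces of a region is a bounded multiple of $N$. They can be listed by trying all placed tiles that cover the pivot. For each of them, computing $\varphi$ takes at most $N$ flow computations and $(c+1)N$ transports along walks of length $O(N)$. Computing $\mathcal B$, checking a combination, and comparing profiles each take a bounded multiple of $N^{O(1)}$ time. So does the final test of Section~\ref{sec:tilings}, applied to the table for $X\setminus\{F_0\}$. Together with Lemma~\ref{lem:combine}, this proves Theorem~\ref{thm:general}.

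\section{Conclusions}

Short flip sequences can be found in fixed-parameter time without a given vertex correspondence, on every closed connected manifold. Several questions remain.

The function $g$ in Theorem~\ref{thm:general} is large, and we have not tried to optimize it. Is there an algorithm with running time $2^{O(k)}N^{O(1)}$ for every fixed dimension, or at least for surfaces of arbitrary genus?

Isomorphism of planar graphs can be tested in linear time~\cite{hw}. Can the factor $n^3$ in Theorem~\ref{thm:sphere} be made linear? The main obstacle is that we try every facet of $Y$ as the image of a given facet of $X$. We also do not know whether the problem has a kernel of polynomial size.

Finally, our methods give no new information when $k$ is linear in $n$. In particular, they do not narrow the gap between the bounds on the diameter of the flip graph.

\end{document}
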